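\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\poly}{\mathrm{poly}}

\begin{document}
\title{Smoothed Query Complexity of Correlated Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Finding an exact correlated equilibrium of an $n$-player game takes exponentially many pure-action queries in the worst case. We show that slight independent noise in the payoffs removes this obstacle. If the payoffs have $b$ bits and each has mean absolute deviation at least $\sigma$, then a \emph{deterministic} algorithm finds an \emph{exact} correlated equilibrium of an $m$-action game with $\poly(n,m,b)/\sigma$ queries in expectation. The dependence on $\sigma$ is optimal up to logarithmic factors. Without noise, we show that $2^{\Omega(n)}$ queries are needed even for payoffs in $\{0,1\}$, which answers a question of Hart and Nisan.
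\end{abstract}

\section{Introduction}

A correlated equilibrium~\cite{aumann} is a lottery over action profiles under which every player is willing to follow the action recommended to her. It is often regarded as the tractable alternative to Nash equilibrium, because it is described by few linear inequalities. With $n$ players and $m$ actions each, however, these inequalities have $m^n$ variables. An efficient algorithm can therefore read only a tiny part of the game, which it obtains by querying a black box.

If the black box reports expected utilities at mixed profiles, an exact correlated equilibrium can be found in polynomial time~\cite{PR,JL}. If it reports utilities only at \emph{pure} profiles, randomized regret-based procedures still find an approximate equilibrium~\cite{FV,HM,GR}. Hart asked whether pure-action queries also suffice for an exact one. Babichenko and Barman~\cite{BB} proved that deterministic algorithms need exponentially many. Hart and Nisan~\cite{HN} then showed that neither relaxation helps by itself: the cost is exponential for deterministic approximate algorithms, and also for randomized exact ones.

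These results leave open whether hard games are common or exceptional. Smoothed analysis~\cite{ST,BV} makes the question precise. An adversary chooses a game, the payoffs are slightly perturbed at random, and the algorithm must solve the perturbed game. It is told neither the original game nor the noise.

We show that in this model the answer to Hart's question is positive, and that \emph{neither randomization nor approximation is needed} (Theorem~\ref{thm:main}). We assume only that the payoffs are independent and that each is at expected distance at least $\sigma$ from every constant. For example, one may add $\pm\sigma$ to the payoffs of an arbitrary game, or flip each payoff of a win--lose game with probability $\sigma$. One deterministic algorithm handles all such models. Its number of queries is linear in $1/\sigma$ and polynomial in the other parameters.

It would not be enough to compute an equilibrium with error much smaller than $\sigma$. Noise need not create slack in the equilibrium inequalities: in every game near matching pennies, they are all tight. Our algorithm instead uses the ellipsoid method, as in~\cite{PR,JL}. The new ingredient is a proof that, in a noisy game, \emph{every} cut that this method might request can be found with few pure-action queries.

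Two lower bounds complete the picture. The factor $1/\sigma$ is necessary up to logarithms, even for randomized algorithms (Theorem~\ref{thm:sigma}). Without noise, $2^{\Omega(n)}$ queries are necessary even in win--lose games (Theorem~\ref{thm:winlose}). The latter settles Open Problem~3 of~\cite{HN}, whose randomized lower bound uses payoffs with $\Omega(n)$ bits.

The smoothed complexity of Nash equilibrium has been studied in~\cite{CDT,BBHR}, with negative conclusions. Recent work on correlated equilibrium has focused on games with many actions~\cite{PRu,DDFG,ADFGSZ}. We are not aware of an earlier smoothed analysis of its query complexity.

\section{Notation and Preliminaries}

There are $n$ players, each with action set $[m]$, where $m\ge2$. Let $V:=[m]^n$. Unless stated otherwise, the utilities $u_i:V\to[0,1]$ are multiples of $2^{-b}$, where $b\geq1$. A query at $s\in V$ returns $(u_i(s))_{i\in[n]}$. An algorithm must have queried every profile in the support of its output. Up to a factor of two, this is the cost measure of~\cite{HN}, which adds the support size to the number of queries.

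Let $k:=nm(m-1)$. The vector of differences $d(s)\in[-1,1]^k$ has a coordinate for each player $i$ and each ordered pair of actions $a\ne a'$:
\[
d_{i,a,a'}(s):=\mathbf 1[s_i=a]\,\bigl(u_i(s)-u_i(a',s_{-i})\bigr).
\]
It can be computed with at most $nm$ queries.

\begin{definition}
A distribution $\mu$ over $V$ is a correlated equilibrium if every coordinate of $\E_{s\sim\mu}[d(s)]$ is nonnegative.
\end{definition}

\begin{definition}
A random game is $\sigma$-smoothed if its $nm^n$ payoffs are independent and $\E|u_i(s)-c|\ge\sigma$ for every $i$, every $s$, and every real number $c$.
\end{definition}

Given $y\in\mathbb R_+^k$, call a profile $s$ a \emph{solution} for $y$ if $y\cdot d(s)\ge0$. The first lemma is a form of the reduction of Papadimitriou and Roughgarden~\cite{PR} and Jiang and Leyton-Brown~\cite{JL}. We include a proof because we need the vectors $y$ to come from a fixed finite set. Put
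\[
H:=k!\,2^{bk},\qquad M:=3kH+1,\qquad Y:=\{1,\dots,M\}^k .
\]
Note that $\log|Y|=\poly(n,m,b)$.

\begin{lemma}\label{lem:ellipsoid}
A correlated equilibrium can be computed deterministically in time $\poly(n,m,b)$, given a procedure that returns a solution for any requested $y\in Y$. The equilibrium is supported on the returned profiles.
\end{lemma}

\begin{proof}
For $S\subseteq V$, let
\[
P(S):=\{y\in[1,M]^k : y\cdot d(s)\le-2k\text{ for all }s\in S\}.
\]
Suppose that $S$ supports no correlated equilibrium. By the minimax theorem, some $y\ge0$ has $y\cdot d(s)<0$ for all $s\in S$. Perturbing and scaling this vector shows that the polyhedron
\begin{equation}\label{eq:dual}
\{y\geq \mathbf 1 : y\cdot d(s)\le-1\text{ for all }s\in S\}
\end{equation}
is nonempty. It has a vertex $y^*$, whose entries are at most $H$ by Cramer's rule. Hence $P(S)$ contains the cube $3ky^*+[0,1]^k$ and has volume at least $1$.

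Given a separation oracle for a polytope in $[1,M]^k$, the ellipsoid method makes $\poly(k,\log M)$ calls and runs in polynomial time. It finds either a point of the polytope or an enclosing ellipsoid of volume less than $1$~\cite[Theorem~3.2.1]{GLS}. Apply it to $P(V)$. A point $z$ outside the box is separated by a side of the box. For $z$ in the box, request a solution $s$ for $\lfloor z\rfloor\in Y$. Then $z\cdot d(s)\ge-k$, so the constraint of $s$ separates $z$.

Let $S$ be the set of returned profiles. The run never finds a point, and it is also a valid run for $P(S)$. Thus $P(S)$ has volume less than $1$, and $S$ supports a correlated equilibrium. We find one by linear programming.
\end{proof}

The next identity underlies the existence proofs of Hart and Schmeidler~\cite{HS} and Nau and McCardle~\cite{NM}. Fix $y\in Y$. View the numbers $y_{i,a,a'}$ as the transition rates of a Markov chain on the actions of player $i$, and let $R_i(a):=\sum_{a'\neq a}y_{i,a,a'}$. The chain is irreducible, so in polynomial time we can compute a positive integer vector $x_i$ with
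\begin{equation}\label{eq:stationary}
x_i(a)R_i(a)=\sum_{a'\ne a}x_i(a')\,y_{i,a',a}\qquad\text{for all }a.
\end{equation}
Write $x(s):=\prod_i x_i(s_i)$, and define
\[
\pi_i(s):=x(s)R_i(s_i),\qquad \pi(s):=\sum_i\pi_i(s),\qquad
f(s):=\frac{y\cdot d(s)}{\sum_iR_i(s_i)} .
\]
The weights $\pi_i$ and $\pi$ depend on $y$ but not on the game. We have $|f(s)|\le1$, and $s$ is a solution exactly when $f(s)\geq0$.

\begin{lemma}\label{lem:balance}
In every game, $\sum_{s\in V}\pi(s)f(s)=0$. In particular, a solution exists.
\end{lemma}

\begin{proof}
The sum equals $\sum_s x(s)\,y\cdot d(s)$. In this expression, the coefficient of $u_i(a,s_{-i})$ is $\prod_{j\ne i}x_j(s_j)$ times the difference of the two sides of~(\ref{eq:stationary}).
\end{proof}

Our algorithm will obtain its random choices from the payoffs themselves. Adding independent weak sources modulo a prime is a known way to extract randomness~\cite{KM,KZ}. We need a version in which the prime is small.

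\begin{lemma}\label{lem:extract}
Let $U_{j,l}$, for $j\in[r]$ and $l\in[t]$, be independent random integers in $[0,2^b]$. Suppose that each differs from an independent copy of itself with probability at least $\sigma$. Then, for some $p$ among the first $2br+1$ primes, the vector $(\sum_lU_{j,l}\bmod p)_{j\in[r]}$ is within total variation distance $rp\exp(-2t\sigma/p^2)$ of the uniform distribution on $\Z_p^r$.
\end{lemma}

\begin{proof}
Let $\Delta_{j,l}$ be the difference of two independent copies of $U_{j,l}$. Put
\[
a_j:=\sum_l\Pr[\Delta_{j,l}\ne0]\ge t\sigma,\qquad
c_j(p):=\sum_l\Pr[\Delta_{j,l}\ne0\text{ and }p\mid\Delta_{j,l}].
\]
A nonzero difference has at most $b$ prime divisors, so $\sum_pc_j(p)\le ba_j$. For each $j$, at most $2b$ primes therefore have $c_j(p)\ge a_j/2$. Hence one of the first $2br+1$ primes satisfies $\sum_l\Pr[p\nmid\Delta_{j,l}]\ge t\sigma/2$ for every $j$.

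Fix this prime, and let $\omega\ne1$ be a $p$th root of unity. Every such root has real part at most $1-8/p^2$, so
\[
\bigl|\E\,\omega^{U_{j,l}}\bigr|^2=\E\,\mathrm{Re}\,\omega^{\Delta_{j,l}}
\le1-\frac{8}{p^2}\Pr[p\nmid\Delta_{j,l}].
\]
Multiplying over $l$, every nontrivial Fourier coefficient of the $j$th sum has modulus at most $\exp(-2t\sigma/p^2)$. By Fourier inversion, the distance of this sum from uniform is at most $p$ times that bound. The $r$ sums are independent, so the distance of the vector is at most the sum of their distances.
\end{proof}

\section{Upper Bound}

We now state the main theorem.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given $n$, $m$, $b$ and pure-action queries, outputs an exact correlated equilibrium of every game. On any $\sigma$-smoothed game, with probability at least $1-m^{-n}$, it makes at most
\[
\poly(n,m,b)/\sigma
\]
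queries and runs in time $\poly(n,m,b,1/\sigma)$. The bound on the number of queries also holds in expectation.
\end{theorem}

For continuous noise, the dependence on $b$ disappears.

\begin{corollary}\label{cor:real}
Suppose that the payoffs are independent real numbers in $[0,1]$, each with density at most a given number $\phi$. Then a deterministic algorithm finds an exact correlated equilibrium with $\poly(n,m)\,\phi$ queries in expectation.
\end{corollary}

The theorem also has a worst-case consequence. Call $\mu$ an \emph{$\varepsilon$-well-supported} correlated equilibrium if no player gains more than $\varepsilon$ by deviating, conditional on any recommendation that she receives. The standard regret-based bounds are quadratic in $1/\varepsilon$, even for the weaker unconditional notion~\cite{HN,GR}.

\begin{corollary}\label{cor:eps}
A randomized algorithm finds an $\varepsilon$-well-supported correlated equilibrium of any game with payoffs in $[0,1]$ using $\poly(n,m,\log\frac1\varepsilon)/\varepsilon$ queries in expectation.
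\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with the idea. By Lemma~\ref{lem:ellipsoid}, it suffices to find a solution for each requested $y$. Since $f$ has mean zero under $\pi$, solutions can be rare under $\pi$ only if $f$ is close to zero on nearly all of its mass. This does happen in noisy games: $\pi$ may be concentrated on a few profiles, and $y$ may be tuned to their payoffs. But $y$ has only polynomially many bits, so it cannot cancel the noise at many profiles. We therefore inspect the heaviest profiles one by one, and sample from the rest.

We first describe an \emph{attempt}, which is given $\sigma$ and may fail. At the end we remove the need to know $\sigma$.

\medskip\noindent\emph{Parameters.} Put
\[
\Lambda:=\bigl\lceil\log_2(3|Y|m^{2n})\bigr\rceil,\qquad
L:=\Bigl\lceil\frac{8nm\Lambda}{\sigma}\Bigr\rceil,\qquad
\rho:=\frac{\sigma}{4nm}.
\]
Choose an integer $w=\poly(n,m,b)$ such that $\pi(V)\le2^w$ for all $y\in Y$. Let $h$ be the least integer with $2^h-1\ge4/\rho$. Let $r:=\Lambda wh$, let $p_*$ be the $(2br+1)$st prime, and let
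\[
t:=\bigl\lceil p_*^2(\Lambda+rp_*)/\sigma\bigr\rceil .
\]
If $\sigma\le m^{-n}$, the attempt reads the whole game and solves it by linear programming. Otherwise $h$, $r$ and $p_*$ are at most $\poly(n,m,b)$, while $L$, $t$ and $2^h$ are at most $\poly(n,m,b)/\sigma$. The attempt also reads the whole game if $m^n\le L+rt$. In both cases this is within the claimed bounds, so assume that neither occurs.

\medskip\noindent\emph{Step 1: the values of $f$ are not small on large sets.}
Fix $y\in Y$ and a set $A$ of $L$ profiles, both independently of the payoffs. We claim that
\begin{equation}\label{eq:block}
\sum_{s\in A}|f(s)|\ge2\rho L
\end{equation}
with probability at least $1-2^{-\Lambda}$.

Color each profile by $\sum_is_i\bmod m$. Profiles that differ in exactly one coordinate receive different colors. Take a subset $A'\subseteq A$ of one color with $|A'|\ge L/m$, and condition on all payoffs at profiles outside $A'$. For $s\in A'$ we then have
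\[
f(s)=\sum_i\frac{R_i(s_i)}{\sum_jR_j(s_j)}\,u_i(s)-c_s ,
\]
where $c_s$ is a constant. These variables are independent. In each of them, some payoff has coefficient at least $1/n$. Conditioning on the other payoffs at $s$ shows that $\E|f(s)|\ge\sigma/n$.

Thus $\sum_{s\in A'}|f(s)|$ is a sum of independent variables in $[0,1]$, with mean at least $\sigma L/(nm)=4\rho L$. By the Chernoff bound, it is less than $2\rho L$ with probability at most $\exp(-\rho L/2)\le2^{-\Lambda}$. This proves the claim.

For each $y\in Y$, sort $V$ by decreasing $\pi$, breaking ties lexicographically. Cut the list into blocks $A_1,\dots,A_J$ of size $L$, except that the last may be smaller. These blocks do not depend on the payoffs. Call the game \emph{regular} if (\ref{eq:block}) holds for every $y\in Y$ and each of its blocks of size $L$. By a union bound, the game fails to be regular with probability at most
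\[
|Y|\,m^n\,2^{-\Lambda}\le m^{-n}/3 .
\]

\medskip\noindent\emph{Step 2: solutions are heavy or frequent.}
Fix a regular game and any $y\in Y$, and let $G$ be the set of solutions. Let $B_i$ consist of $L$ profiles of largest $\pi_i$-weight, and let $B$ be any set containing $B_1\cup\dots\cup B_n$. We claim that
\begin{equation}\label{eq:frequent}
\pi(G)\ge\rho\,\pi(V\setminus B).
\end{equation}
By Lemma~\ref{lem:balance}, the positive and negative parts of $\sum_s\pi(s)f(s)$ are equal in size. Since $f\le1$,
\[
\pi(G)\ge\frac12\sum_s\pi(s)|f(s)|
\ge\rho\sum_{j<J}L\min_{s\in A_j}\pi(s)
\ge\rho\sum_{j<J}\pi(A_{j+1})=\rho\,\pi(V\setminus A_1).
\]
Moreover, $B_i$ maximizes $\pi_i$ among sets of size $L$, so
\[
\pi(V\setminus A_1)=\sum_i\pi_i(V\setminus A_1)\ge\sum_i\pi_i(V\setminus B_i)\ge\pi(V\setminus B).
\]
This gives~(\ref{eq:frequent}). Consequently, either $B$ contains a solution, or solutions carry at least a $\rho$ fraction of the weight outside $B$. This holds however small that weight is.

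\medskip\noindent\emph{Step 3: the search.}
A \emph{line} is a set of $m$ profiles that differ only in the action of player~$1$. Let $Z$ be a fixed union of $\lceil rt/m\rceil$ lines. Call the payoff $u_1(s)$ a \emph{seed} if $s\in Z$. Arrange $rt$ seeds, multiplied by $2^b$, in an array $(U_{j,l})$. For each prime $p\le p_*$, the $r$ row sums modulo $p$ fill $\Lambda$ matrices in $\Z_p^{w\times h}$.

Given $y$, put $B:=Z\cup B_1\cup\dots\cup B_n$ and compute $d(s)$ for every $s\in B$. If one of these profiles is a solution, return it. Otherwise $V\setminus B$ is nonempty. Consider the lexicographic list of $V\setminus B$ in which each $s$ appears $\pi(s)$ times. Its length is $W:=\pi(V\setminus B)\le2^w$.

For every prime $p\le p_*$, each of its $\Lambda$ matrices $T$, and every nonzero $v\in\{0,1\}^h$, read $Tv\in\Z_p^w$ as an integer $\theta\in[0,p^w)$. Test the profile at position $\theta\bmod W$ of the list, counting from zero. Return a solution if one is found. Otherwise the attempt fails.

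The search tests at most $|Z|+nL+p_*\Lambda2^h$ profiles, which costs $\poly(n,m,b)/\sigma$ queries. It also runs in polynomial time. Each $\pi_i$ is a product of one factor per player, so $B_i$ is found by sorting each player's actions and running best-first search from the heaviest profile. The $\pi$-weight of all profiles with a given prefix is a sum of $n$ products. After subtracting the contribution of $B$, we can therefore locate any position of the list one coordinate at a time.

\medskip\noindent\emph{Step 4: the search succeeds for all $y$ at once.}
The seeds are part of the game that we are solving, so we must check that they do not affect the target of the sampling. If $s\notin Z$, then the line through $s$ is disjoint from $Z$, and $d(s)$ involves no seed. Also, $B$ does not depend on the payoffs. Thus $G\setminus B$ is determined by $y$ and the payoffs other than the seeds.

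Condition on those other payoffs. Call $y$ \emph{rich} if $\pi(G\setminus B)\ge\rho W>0$. The conditioning fixes the set of rich vectors and leaves the law of the seeds unchanged.

A seed $u$ and an independent copy $u'$ satisfy $\Pr[u\ne u']\ge\E|u-u'|\ge\sigma$. By Lemma~\ref{lem:extract} and the choice of $t$, there is a prime $p\le p_*$ whose $\Lambda$ matrices are jointly within distance $2^{-\Lambda}$ of independent uniform matrices.

Suppose first that they are exactly independent and uniform, and fix a rich $y$. Distinct nonzero vectors in $\{0,1\}^h$ are never proportional over $\Z_p$. Hence, for a single matrix $T$, the vectors $Tv$ are uniform and pairwise independent. Since $p^w\ge W$, each of them selects any given position with probability at least $1/(2W)$. It therefore selects a solution with probability at least $\rho/2$. By Chebyshev's inequality, as in~\cite{CG}, they all miss with probability at most
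\[
\frac{2}{(2^h-1)\rho}\le\frac12 .
\]
All $\Lambda$ matrices miss with probability at most $2^{-\Lambda}$. For the actual matrices, the probability that the sampling misses for some rich $y$ is thus at most $(|Y|+1)2^{-\Lambda}\le2m^{-n}/3$.

Now remove the conditioning. With probability at least $1-m^{-n}$, the game is regular and the sampling succeeds for every rich $y$. By Step~2, every $y\in Y$ then either has a solution in $B$ or is rich. The search succeeds for all $y\in Y$, and Lemma~\ref{lem:ellipsoid} produces a correlated equilibrium.

\medskip\noindent\emph{Step 5: unknown $\sigma$.}
Run attempts with the guesses $\frac12,\frac14,\frac18,\dots$ until one succeeds. In any game, a successful attempt outputs an exact equilibrium, and some attempt succeeds because eventually the whole game is read.

A $\sigma$-smoothed game is also $\sigma'$-smoothed for $\sigma'\le\sigma$. So the first guess that is at most $\sigma$ succeeds with probability at least $1-m^{-n}$. The query bounds up to that guess form a geometric series with sum $\poly(n,m,b)/\sigma$. Finally, no profile needs to be queried twice, so the remaining event adds at most $m^{-n}\cdot m^n=1$ to the expectation.
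\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:real}]
The game is $\sigma$-smoothed for $\sigma=1/(4\phi)$. We may assume that $\phi\le m^n$, since otherwise we read the whole game. Only queries are counted here, so we compute with real numbers. The precision $b$ was used for the seeds and for the bound $H$.

For the seeds, keep only their first $\lceil\log_2(2\phi)\rceil$ bits. Two independent copies then differ with probability at least $1/2$, so Lemma~\ref{lem:extract} applies.

To replace $H$, let $Q$ be a nonzero integer polynomial of degree at most $j$ in the payoffs. For $0<\delta\le1$,
\[
\Pr\bigl[|Q|<\delta^j\bigr]\le2j\phi\delta .
\]
This follows by induction, the constant case being clear. Choose a variable in which $Q$ has degree $l\ge1$. Apply the bound to the leading coefficient, which has degree at most $j-l$. Given the other variables, the chosen one is within $\delta$ of one of the $l$ complex roots with probability at most $2l\phi\delta$.

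There are at most $K:=(m^n+k)^k$ square matrices whose rows are vectors $d(s)$ or unit vectors. Their determinants are integer polynomials of degree at most $k$. Take $\delta:=1/(2k\phi Km^n)$. With probability at least $1-m^{-n}$, every such determinant that is nonzero has absolute value at least $\delta^k$. The entries of all vertices of all the polyhedra~(\ref{eq:dual}) are then at most $H:=\lceil k!\,\delta^{-k}\rceil$, and $\log H=\poly(n,m)$.

Run one attempt with this value of $H$. It fails to produce an equilibrium with probability at most $2m^{-n}$, in which case we read the whole game.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:eps}]
Let $b:=\lceil\log_2(2/\varepsilon)\rceil$. Each payoff lies in an interval $[j2^{-b},(j+1)2^{-b}]\subseteq[0,1]$. When it is first queried, replace it by one of the two endpoints, chosen by a fair coin. The resulting game is $2^{-b-1}$-smoothed, so Theorem~\ref{thm:main} applies. No payoff has moved by more than $\varepsilon/2$. An exact equilibrium of this game is therefore $\varepsilon$-well-supported in the original one.
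\end{proof}

\section{Lower Bounds}

In this section every player has the two actions $\{0,1\}$, and $s\lnot i$ denotes $s$ with its $i$th coordinate flipped.

\begin{theorem}\label{thm:sigma}
Let $\sigma$ be sufficiently small and let $n\ge\log_2(1/\sigma)$. Suppose that a randomized algorithm makes $q$ queries and finds a correlated equilibrium, with probability at least $1/2$, in every $\sigma$-smoothed $n$-player binary-action game with $b\le\log_2(1/\sigma)$. Then
\[
q=\Omega\Bigl(\frac{1}{\sigma\log^6(1/\sigma)}\Bigr).
\]
\end{theorem}

\begin{theorem}\label{thm:winlose}
Suppose that a randomized algorithm makes $q$ queries and finds a correlated equilibrium, with probability at least $1/2$, in every $n$-player binary-action game with payoffs in $\{0,1\}$. Then $q=2^{\Omega(n)}$.
\end{theorem}

Both proofs use the following observation, whose unweighted form appears in~\cite{BB,HN}.

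\begin{remark}\label{rem:support}
For any weights $w_i\ge0$, the support of a correlated equilibrium contains a profile $s$ with $\sum_iw_i\bigl(u_i(s)-u_i(s\lnot i)\bigr)\ge0$. Indeed, each term has nonnegative expectation.
\end{remark}

A \emph{flow} on a hypercube is a family of numbers $F_i(s)$ with $F_i(s\lnot i)=-F_i(s)$. Its \emph{excess} at $s$ is $\sum_iF_i(s)$. The adversary of~\cite{BB} adaptively builds a flow with excess $-1$ at every queried vertex. The next lemma fixes such a flow in advance, by hiding its one exceptional vertex behind a random circulation. The proof uses the standard canonical-path count on the hypercube.

\begin{lemma}\label{lem:hidden}
Let $\nu\ge4$ and $N:=2^\nu$. There are a random vertex $z\in\{0,1\}^\nu$ and a random integer flow $F$, with excess $-1$ at every $s\ne z$, such that:
\begin{itemize}
\item[(a)] with probability at least $0.99$, all values of $F$ are at most $\Gamma:=17\nu^4N$ in absolute value;
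\item[(b)] any randomized algorithm that makes $q$ queries $s\mapsto(F_i(s))_i$ queries $z$ with probability at most $12(\nu+1)q/N$.
\end{itemize}
\end{lemma}

\begin{proof}
Identify a walk with the unit flow along it, which adds $1$ to the excess at its end and $-1$ at its start. Let $\gamma(v,v')$ be the path from $v$ to $v'$ that flips the differing coordinates in increasing order. Orient each $4$-cycle $C$ of the cube. Choose $z$ uniformly. Independently, choose independent integers $c_C$ with $\Pr[c_C=j]$ proportional to $\exp(-|j|/(5\nu^2N))$. Define
\[
F:=\sum_v\gamma(v,0)+N\gamma(0,z)+\sum_Cc_C\,C .
\]
Its excess at $s$ is $N\cdot\mathbf 1[s=z]-1$.

There are at most $\nu^2N$ cycles, and $\Pr[|c_C|>15\nu^3N]\le2e^{-3\nu}$. Each edge lies on $\nu-1$ cycles, and the first two terms of $F$ contribute at most $2N$ to it. This proves (a).

For (b), we first show how to move $z$. A closed walk of length at most $3\nu$ can be written as $\sum_Ca_CC$, with integers $a_C$ satisfying $\sum_C|a_C|\le5\nu^2$. To see this, sort its steps by coordinate, using at most $\binom{3\nu}{2}$ adjacent transpositions. Each transposition changes the flow by one $4$-cycle, and the sorted closed walk has zero flow. Apply this to $\gamma(0,v)+\gamma(v,v')-\gamma(0,v')$. The injective map
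\begin{equation}\label{eq:move}
(z=v,\;c)\longmapsto(z=v',\;c+Na)
\end{equation}
changes $F$ into $F+N\gamma(v,v')$. It changes the probability of an outcome by a factor of at most $e<3$.

Call $v$ \emph{exposed} by a set $Q$ if $\gamma(v,v')$ meets $Q$ for more than half of the vertices $v'$. Every member of $Q$ is exposed, and enlarging $Q$ keeps exposed vertices exposed. A given vertex lies on $\gamma(v,v')$ for at most $(\nu+1)N$ pairs, so $Q$ exposes at most $2(\nu+1)|Q|$ vertices.

We may fix the coins of the algorithm. Consider a transcript $\tau$ of its first $j$ queries, and a vertex $v$ that they do not expose. For at least $N/2$ choices of $v'$, the map~(\ref{eq:move}) preserves $\tau$, so that $\Pr[z=v,\tau]\le3\Pr[z=v',\tau]$. Summing over these choices gives
\[
\Pr[z=v\mid\tau]\le6/N .
\]
The transcript determines the next query, and hence the vertices that it newly exposes. The probability that $z$ is among them is at most $6/N$ times their number. Taking expectations and summing over the $q$ queries, $z$ is ever exposed with probability at most $(6/N)\cdot2(\nu+1)q$.
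\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sigma}]
Given $\nu$, let $b$ be the least integer with $2^{b-1}\ge2\nu\Gamma+1$. Take the largest $\nu$ for which $2^{-b}\ge\sigma$. Then $\nu\le\log_2(1/\sigma)\le n$ and $2^\nu=\Omega(1/(\sigma\nu^5))$.

Let $F$ satisfy the bound in Lemma~\ref{lem:hidden}(a). Write $\bar s$ for the first $\nu$ coordinates of $s\in\{0,1\}^n$, and put $F_i:=0$ for $i>\nu$. With independent uniform signs $\xi_i(s)$, define
\[
u_i(s):=\tfrac12+2^{-b}\bigl(2\nu F_i(\bar s)+\xi_i(s)\bigr).
\]
For each fixed $F$, this is a $\sigma$-smoothed game. If $\bar s\ne z$, then
\[
\sum_{i\le\nu}\bigl(u_i(s)-u_i(s\lnot i)\bigr)\le2^{-b}(-4\nu+2\nu)<0 .
\]
By Remark~\ref{rem:support}, a successful algorithm queries a profile with $\bar s=z$. We can simulate each payoff query by one query to $F$, drawing the signs ourselves. The simulation queries $z$ with probability at least $0.99/2$. Lemma~\ref{lem:hidden}(b) gives $q=\Omega(2^\nu/\nu)$.
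\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:winlose}]
The plan is to lay out the binary digits of $F$ along new coordinates, and to let the flow in those coordinates perform the carries.

Say that a direction of a flow has \emph{cost} $J$ if all its values have the form $\sum_{j\le J}\epsilon_jw_j$, for fixed weights $w_j>0$ and coefficients $\epsilon_j\in\{-1,0,1\}$. We choose opposite coefficients at the two ends of an edge. Replace this coordinate by $J$ players, the parity of whose actions gives its value. Pay the $j$th of them $1$ if $\epsilon_j=1$, and $0$ otherwise. Her payoff difference is then $\epsilon_j$. After doing this in every direction, the weighted sum of the payoff differences equals the excess of the flow.

Take $F$ as in Lemma~\ref{lem:hidden}(a). Choose $\ell=O(\nu)$ with $2^\ell>\Gamma$, and let $h:=\lceil\log_2\nu\rceil$. We construct a flow on the triples
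\[
(s,t,g)\in\{0,1\}^\nu\times\{0,1\}^\ell\times\{0,1\}^h,
\]
where $t$ and $g$ are read as integers. Its total cost will be $O(\nu)$, its excess will be negative whenever $s\ne z$, and its values at $(s,t,g)$ will be determined by $(F_i(s))_i$.

\medskip\noindent\emph{Directions of $s$.}
Write $F_i(s)=\sum_{j=0}^{\ell-1}\epsilon_{ij}2^j$, where $\epsilon_{ij}$ is bit $j$ of $|F_i(s)|$ times the sign of $F_i(s)$. The value in direction $i$ is $\epsilon_{ij}$ if $2^j\le t<2^{j+1}$, and is $0$ if $t=0$. Each of these directions has cost $1$.

\medskip\noindent\emph{Directions of $t$.}
If $s=z$, all the remaining values are zero. Otherwise put $e_j:=\sum_i\epsilon_{ij}$, so that $\sum_je_j2^j=-1$. The \emph{carries}
\[
\kappa_j:=2^{-j}\Bigl(1+\sum_{l<j}e_l2^l\Bigr)=-\sum_{l\ge j}e_l2^{l-j}
\]
are integers. They satisfy $\kappa_0=1$, $\kappa_\ell=0$ and $2\kappa_{j+1}=\kappa_j+e_j$. It follows that $|\kappa_j|\le\nu$ and $|\kappa_{j+1}-\kappa_j|\le\nu$.

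For $0\le j<\ell$ and $t<2^j$, give the edge $\{t,t+2^j\}$ the value
\begin{equation}\label{eq:carry}
(\kappa_{j+1}-\kappa_j)+2^{-j-1}
\end{equation}
at $t$, and the opposite value at $t+2^j$. All other edges in these directions have value zero. The excess at $t=0$ is now $\kappa_\ell-\kappa_0+1-2^{-\ell}=-2^{-\ell}$. For $2^j\le t<2^{j+1}$ it is
\[
e_j-(\kappa_{j+1}-\kappa_j+2^{-j-1})+(\kappa_\ell-\kappa_{j+1})+(2^{-j-1}-2^{-\ell})=-2^{-\ell}.
\]

To reduce the cost, replace the integer $a=\kappa_{j+1}-\kappa_j$ in~(\ref{eq:carry}) by
\[
2^h\,\mathrm{sign}(a)\,\mathbf 1[g<|a|].
\]
The average of this quantity over $g$ is $a$. Each direction of $t$ now has cost $2$, with weights $2^h$ and $2^{-j-1}$.

\medskip\noindent\emph{Directions of $g$.}
For fixed $(s,t)$, the replacement has changed the excess by an integer function of $g$. This function sums to zero and is bounded by $\poly(\nu)$. Cancel it by routing each of its values along the path $\gamma(g,0)$. The resulting flow is integral and bounded by $\poly(\nu)$, so each of the $h$ directions has cost $O(\log\nu)$. The excess is again $-2^{-\ell}$ whenever $s\ne z$.

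\medskip
We obtain a win--lose game with $\nu+2\ell+O(\log^2\nu)=O(\nu)$ players. Choose $\nu=\Omega(n)$ so that there are at most $n$ of them, and add players with payoff zero. By Remark~\ref{rem:support}, a successful algorithm queries a profile with $s=z$. Each query is simulated by one query to $F$, so Lemma~\ref{lem:hidden} gives $q=\Omega(2^\nu/\nu)=2^{\Omega(n)}$.
\end{proof}

\section{Discussion}

\subsection{The Results of Hart and Nisan~\cite{HN}}

Hart and Nisan ask why the special structure of the equilibrium inequalities helps only algorithms that are both randomized and approximate. The proof of Theorem~\ref{thm:main} suggests an explanation. The structure supplies a distribution under which $f$ has mean zero. Randomization is used to sample from it. Approximation is used to tolerate a function $f$ that is slightly negative almost everywhere and large at a few hidden profiles. Noise serves both purposes: it provides random bits, and it prevents $f$ from being small on many profiles.

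\subsection{Nash Equilibrium}

Noise does not help in the same way for Nash equilibrium. Building on~\cite{Bab}, Rubinstein~\cite{Rub} showed that, for some constant $\varepsilon>0$, finding an $\varepsilon$-Nash equilibrium of a binary-action game takes $2^{\Omega(n)}$ randomized queries. The rounding in the proof of Corollary~\ref{cor:eps} reduces this task to finding a Nash equilibrium of an $\Omega(\varepsilon)$-smoothed game. Thus exact Nash equilibrium and exact correlated equilibrium both have exponential worst-case query complexity, but only the former stays hard under noise.

\subsection{Weaker Forms of Noise}

Each instance of~(\ref{eq:block}) involves at most $nmL$ payoffs. Steps~1 and~2 therefore need only $(nmL)$-wise independence. If the algorithm tosses its own coins in place of the seeds, Theorem~\ref{thm:main} holds under $\poly(n,m,b)/\sigma$-wise independence. Signs with this much independence can be generated from polynomially many random bits. So, for inverse-polynomial $\sigma$, a game given by a circuit can be perturbed and still have a polynomial-size description.

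Two questions remain. Does it suffice to perturb only $nm$ numbers, by giving each action of each player a random cost? And can an exact correlated equilibrium of a smoothed game be reached by a simple adaptive procedure, without the ellipsoid method?

\end{document}
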